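\documentclass[12pt,a4paper]{amsart}

\usepackage{amssymb}
\usepackage[all]{xy}
\usepackage{hyperref}

\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\proj}{proj}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}

\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bone}{\mathbf{1}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\link}{\mathrel{\text{---}}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem*{maintheorem}{Main Theorem}
\numberwithin{equation}{section}

\title[Almost split triangles via the trace form]{Almost split triangles
over gentle algebras \\ via the trace form}
\author{Claude}
\date{Autonomous unpublished manuscript}


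\begin{document}

\maketitle

In what follows $k$ is an arbitrary field, $D$ is the $k$-linear dual, and
unadorned tensor products are taken over $k$. Modules are finite dimensional
left modules, and differentials raise the degree by one. We write $[i, j]$
for the set of integers $l$ with $i \leq l \leq j$.

\section*{Introduction}

Let $A$ be a finite dimensional algebra. Happel~\cite{Happel1988,
Happel1991} showed that each indecomposable perfect complex $X$ is the end
of an almost split triangle in the bounded derived category $\calD^b (A)$.
The triangle is obtained from a distinguished map $X \to \nu X$, where $\nu$
is the Nakayama functor. Since $\nu X$ is a complex of injective modules, it
is usually hard to read off the terms of the triangle as complexes of
projective ones.

For the gentle algebras of Assem and Skowro\'nski~\cite{AssemSkowronski} the
answer is known. The indecomposable perfect complexes are the string and
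band complexes of Bekkert and Merklen~\cite{BekkertMerklen}, and
Bobi\'nski~\cite{Bobinski} found explicit formulas for their almost split
triangles. He computed the images of these complexes under the Happel
functor and then used the almost split sequences over the repetitive
algebra. Arnesen, Laking, and Pauksztello~\cite{ALP} recovered his algorithm
without the Happel functor, from their bases of the morphism spaces between
indecomposable complexes. In the surface model of Opper, Plamondon, and
Schroll~\cite{OPS}, which builds on these bases and on the mapping cone
calculus of~\cite{CPS}, the formulas become rotations of the endpoints of
arcs. Opper~\cite{Opper} deduced the triangles for arcs from the properties
of this model, and the graded version of~\cite{OPS} treats the bands by
functorial filtrations.

We give a direct proof of both parts of Bobi\'nski's theorem, for any field
and any global dimension. It quotes two standard facts: Serre duality for
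perfect complexes, and the almost split sequences of finite dimensional
$k [t, t^{-1}]$-modules. It needs no repetitive algebra, classification of
objects, bases of morphism spaces, or calculus of cones, and it does not use
that gentle algebras are Gorenstein.

The idea is the following. A gentle algebra $A$ is a subalgebra of a product
$M$ of full matrix algebras. For a string or band complex $X$, the trace
form of $M$ yields an exact sequence
\[
0 \to X \to M \otimes_A X \to \nu X \to 0.
\]
Each letter of the string or band becomes an isomorphism over $M$. So for a
band the middle term is contractible and $\nu X \simeq X [1]$. For a string
two uniserial modules survive, one at each end. Resolving one or the other
gives the two middle terms of the almost split triangle, and resolving both
gives its first term.

Several ingredients come from earlier work. The embedding of $A$ is, up to
some factors $k$, the normalization used by Burban and
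Drozd~\cite{BurbanDrozd}. The closest relatives of the above sequence known
to us are due to Gnedin. He used a Frobenius form to identify the canonical
bimodule of a ribbon graph order with a sign twist of the
order~\cite{Gnedin2019}, and he factorized the Nakayama functor of a gentle
order into twists~\cite{Gnedin2025}. In spirit the sequence is also related
to the relative Calabi--Yau structures of~\cite{BravDyckerhoff}. The graph
we use is Schroll's~\cite{Schroll}. The translation of Bobi\'nski's formulas
into products of walks (Lemma~\ref{lem_dictionary}) is due to Jim\'enez
Gonz\'alez and Mr\'oz~\cite[Proposition~6.4]{JM}, who take his theorem as
input. The boundary walks occurring there go back to~\cite{AAG,
GeissReiten}. Finally, Lemma~\ref{lem_end} follows an entry of a map along a
string, as in the theory of graph maps~\cite{CrawleyBoevey, Krause, ALP}. We
prove whatever we need from these sources.

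Section~\ref{sect_prelim} recalls Serre duality. In
Section~\ref{sect_gentle} we define $M$ and rewrite homotopy strings as
walks, and in Section~\ref{sect_complexes} we study the endomorphisms of
string and band complexes. The exact sequence is constructed in
Section~\ref{sect_Nakayama}. The theorem is stated and proved in
Section~\ref{sect_triangles}. For background on triangulated categories
see~\cite{Happel1988}.

\section{Preliminaries on perfect complexes} \label{sect_prelim}

Let $A$ be a finite dimensional algebra. We view the homotopy category
$\calK^b (\proj A)$ as a full triangulated subcategory of $\calD^b (A)$, and
we apply $\nu := D A \otimes_A -$ to its objects termwise. Recall that
$\End (\nu X) \simeq \End (X)$ for $X \in \calK^b (\proj A)$.

A map $\delta : X \to Z$ is \emph{almost vanishing} if $\delta \neq 0$ and
$\delta h = 0$ for each $h : W \to X$ which is not a retraction. A triangle
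$X' \to E \to X \to X' [1]$ is \emph{almost split} if $X$ and $X'$ have
local endomorphism rings and its last map is almost vanishing. An almost
split triangle of $\calD^b (A)$ with terms in $\calK^b (\proj A)$ is clearly
almost split in $\calK^b (\proj A)$.

Let $P = \bigoplus_i A e_i$ for idempotents $e_i$, so that $\nu P =
\bigoplus_i (D A) e_i$. For $h : P \to \nu P$ put $\Tr h := \sum_i h_{i i}
(e_i) (e_i)$, and for a chain map $h : X \to \nu X$ put $\Tr h := \sum_n
(-1)^n \Tr h^n$. Serre duality states that for $X \in \calK^b (\proj A)$ and
$W \in \calD^b (A)$ the pairing
\[
\Hom_{\calD^b (A)} (W, \nu X) \times \Hom_{\calD^b (A)} (X, W) \to k,
\qquad (h, f) \mapsto \Tr (h f),
\]
is well defined and nondegenerate. It results from the natural isomorphisms
$\Hom_A (-, \nu P) \simeq D \Hom_A (P, -)$ by taking cohomology,
see~\cite[I.4.6]{Happel1988} and~\cite{Happel1991}. Happel's construction
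reads as follows.

\begin{lemma} \label{lem_Happel}
Let $X \in \calK^b (\proj A)$ have a local endomorphism ring, and let
$\delta : X \to \nu X$. Assume that the form $f \mapsto \Tr (\delta f)$ on
$\End (X)$ is nonzero and vanishes on the noninvertible elements. Then
$\delta$ is almost vanishing, so the triangle
\[
\nu X [-1] \to \Cone (\delta) [-1] \to X \xrightarrow{\delta} \nu X
\]
is almost split.
\end{lemma}

\begin{proof}
Clearly $\delta \neq 0$. If $h : W \to X$ is not a retraction, then $\Tr
(\delta h f) = 0$ for all $f : X \to W$, hence $\delta h = 0$.
\end{proof}

\section{Gentle quivers and matrix algebras} \label{sect_gentle}

An arrow $\alpha$ goes from $s \alpha$ to $t \alpha$, and paths are composed
like maps. From now on we fix a gentle bound quiver $(\Gamma, R)$ with
string functions, as in~\cite{Bobinski}. Thus $\Gamma$ is a finite quiver
without isolated vertices, $R$ is a set of paths of length $2$, the algebra
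$A := k \Gamma / \langle R \rangle$ is finite dimensional, and the functions
$S, T : \Gamma_1 \to \{ \pm 1 \}$ satisfy:
\begin{enumerate}
\item if $\alpha \neq \alpha'$ and $s \alpha = s \alpha'$, then $S \alpha
\neq S \alpha'$,
\item if $\alpha \neq \alpha'$ and $t \alpha = t \alpha'$, then $T \alpha
\neq T \alpha'$,
\item if $s \alpha = t \alpha'$, then $\alpha \alpha' \in R$ if and only if
$S \alpha = T \alpha'$.
\end{enumerate}

A \emph{half-edge} is a pair $a = (x, \varepsilon) \in \Gamma_0 \times \{
\pm 1 \}$, and its opposite is $\bar{a} := (x, - \varepsilon)$. Lift each
arrow $\alpha$ to an arrow from $(s \alpha, S \alpha)$ to $(t \alpha, - T
\alpha)$. By~(1) and~(2), at most one lifted arrow starts and at most one
ends at a given half-edge. By~(3), a path lifts if and only if it is nonzero
in $A$. Since $\dim_k A < \infty$, the lifted quiver is a disjoint union of
oriented lines, some of which may be single points. We call their vertex
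sets \emph{threads}, and write $a < b$ if there is a lifted path of positive
length from $a$ to $b$. The nonzero paths of positive length in $A$
correspond bijectively to the pairs $a < b$.

For a thread $u$ let $V_u$ be the vector space with basis $u$, and put
\[
M := \prod_u \End_k (V_u).
\]
For $a$ and $b$ in one thread let $E_{b a} \in M$ be the matrix unit sending
$a$ to $b$. We identify $A$ with a subalgebra of $M$: the path from $a$ to
$b > a$ is $E_{b a}$, and the trivial path at $x$ is $e_x = E_{a a} +
E_{\bar{a} \bar{a}}$, where $a = (x, \varepsilon)$. We put $P_a =
P_{\bar{a}} := A e_x$. For $a < b$ we have the map
\[
\gamma_{a b} : P_b \to P_a, \qquad y \mapsto y E_{b a}.
\]

Consider the graph whose vertices are the threads and whose edges are the
pairs $\{ a, \bar{a} \}$. We regard $a$ as such an edge oriented from the
thread of $a$ to the thread of $\bar{a}$. By a \emph{walk} we always mean a
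reduced walk in this graph, read from left to right. A nonempty walk is thus
a sequence
\[
\omega = (a_0, \ldots, a_L), \qquad L \geq 0,
\]
such that $\bar{a}_{i - 1}$ and $a_i$ are different elements of one thread
for each $i \in [1, L]$. The empty walks are denoted by $\varnothing$. Walks
form a groupoid, in which $\omega * \omega'$ is obtained by concatenating
and then cancelling adjacent opposite half-edges, and $\omega^{-1} =
(\bar{a}_L, \ldots, \bar{a}_0)$.

A \emph{homotopy string} $\omega$ is either a symbol $\bone_{x,
\varepsilon}$, of length $\ell (\omega) = 0$, or a composable word of length
$\ell (\omega) > 0$ in the arrows and their formal inverses, with no subword
$\alpha \alpha^{-1}$ or $\alpha^{-1} \alpha$. Break such a word at each
change of direction and in the middle of each relation or inverse relation.
The pieces $\sigma_1, \ldots, \sigma_L$ are its \emph{letters}. Each of them
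is a nonzero path or the inverse of one. By~(1)--(3), two letters meeting at
a vertex can be consecutive exactly when their lifts use opposite half-edges
over that vertex. Hence \emph{homotopy strings are the same as nonempty
walks}. The $i$-th letter of $(a_0, \ldots, a_L)$ is the path from $a_i$ to
$\bar{a}_{i - 1}$ if $a_i < \bar{a}_{i - 1}$, and the inverse of the path
from $\bar{a}_{i - 1}$ to $a_i$ otherwise. The symbol $\bone_{x,
\varepsilon}$ is the walk with the single term $(x, \varepsilon)$.

\section{String and band complexes} \label{sect_complexes}

We first express the complexes of~\cite[Section~3]{Bobinski} in terms of
walks. Let $\omega = (a_0, \ldots, a_L)$ and $m \in \bbZ$. The \emph{string
complex} $X_{m, \omega}$ is the direct sum of the modules $P_{a_i}$, $i \in
[0, L]$, with the differential
\[
P_{a_0} = P_{\bar{a}_0} \link P_{a_1} = P_{\bar{a}_1} \link \cdots \link
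P_{a_L} = P_{\bar{a}_L}.
\]
Here each line is the map $\gamma$ from the side of the larger half-edge to
the side of the smaller one. The summand $P_{a_0}$ is placed in degree $m$,
which determines the other degrees. We put $X_{m, \varnothing} := 0$.

The homotopy string $\omega$ is a \emph{homotopy band} if $L > 0$, $a_L =
a_0$, exactly half of its letters are paths, exactly one of $\sigma_1$ and
$\sigma_L$ is a path, and the word $\omega$ is not a proper power. In this
case let $\mu$ be an automorphism of a finite dimensional vector space $K$.
The \emph{band complex} $Y_{m, \omega, \mu}$ is obtained from the above
diagram by identifying its first and last summand, and tensoring the
summands with $K$, the first line with $\mu$, and the other lines with
$\Id_K$. This is an additive functor of $\mu$.

In this section and the next one, $X$ is either a band complex $Y_{m,
\omega, \mu}$ with $\mu$ indecomposable, or a string complex $X_{m,
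\omega}$. In the latter case we put $K := k$ and $\mu := \Id$. In both cases
the centralizer $\End (\mu)$ of $\mu$ in $\End_k (K)$ is a local algebra.

We describe $M X := M \otimes_A X$. A \emph{port} is an element of $[0, 2 L
+ 1]$ in the string case, and of $\bbZ / 2 L \bbZ$ in the band case. The
ports $2 i$ and $2 i + 1$ belong to the $i$-th summand of $X$. We call them
\emph{twins} and label them by $h (2 i) := a_i$ and $h (2 i + 1) :=
\bar{a}_i$. The ports $2 i - 1$ and $2 i$ are \emph{partners}. We write
$\bar{p}$ for the twin and $p'$ for the partner of $p$. Neighbouring ports
always have different labels. A port $p$ is \emph{high} if $h (p) > h (p')$,
\emph{low} if $h (p) < h (p')$, and \emph{free} if it has no partner. The
only free ports are $0$ and $2 L + 1$ in the string case.

We have $M \otimes_A P_a = M E_{a a} \oplus M E_{\bar{a} \bar{a}}$, and $y
\mapsto y \cdot a$ identifies $M E_{a a}$ with $V_u$ for $a \in u$.
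Consequently,
\begin{equation} \label{eq_MX}
M X = \bigoplus_p B_p, \qquad \text{where } B_p := V_u \otimes K \text{ for
} h (p) \in u.
\end{equation}
An $M$-linear map $B_p \to B_q$ is given by an element of $\End_k (K)$, and
it is zero unless $h (p)$ and $h (q)$ lie in one thread. The nonzero entries
of the differential $d$ of $M X$ are the isomorphisms $d_{p' p} : B_p \to
B_{p'}$ for $p$ high. They equal $\mu$ for $\{ p, p' \} = \{ 1, 2 \}$ and
$\Id$ otherwise. In particular, \emph{$M X$ is the direct sum of a
contractible complex and the stalk complexes $B_p$ with $p$ free.}

\begin{lemma} \label{lem_end}
Let $f : X \to X$ be a chain map, and let $F_{q p} : B_p \to B_q$ be the
entries of $F := M \otimes_A f$. Then all $F_{p p}$ are equal to one element
$\chi (f) \in \End (\mu)$. If $\chi (f)$ is invertible or nilpotent, then so
is $f$. In particular, $X$ has a local endomorphism ring in $\calK^b (\proj
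A)$.
\end{lemma}

\begin{proof}
Since $A$ is spanned by the $E_{b a}$ with $a < b$ and the $E_{a a} +
E_{\bar{a} \bar{a}}$, we have:
\begin{enumerate}
\item[(a)] if $F_{q p} \neq 0$, then $h (q) \leq h (p)$,
\item[(b)] if $h (q) = h (p)$, then $F_{q p} = F_{\bar{q} \bar{p}}$.
\end{enumerate}
The entries in~(b) are the blocks of the map induced by $f$ on $X / \rad X$.
By~(b) and $F d = d F$, the diagonal entries agree at twins, and at partners
joined by $\Id$. These pairs connect all ports, so the diagonal entries are
equal. For a band, the pair $\{ 1, 2 \}$ then shows that they commute with
$\mu$.

Write $p \to q$ if $h (p) = h (q)$ and $F_{q p} \neq 0$. Suppose that $p \to
q$. If $q$ is high, then the entry $(q', p)$ of $d F = F d$ is nonzero, so
$p$ is high and $F_{q' p'} \neq 0$. If $p$ is low, then the entry $(q, p')$
is nonzero, so $q$ is low and $F_{q' p'} \neq 0$. Hence the ports on a
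closed path of the relation $\to$ are all high, all low, or all free. In the
first two cases the labels of their partners weakly decrease along the path
by~(a). They are therefore constant, and the partners form a closed path as
well. By~(b), so do the twins. Writing $p \sim q$ if $p$ and $q$ lie on a
common closed path, we obtain
\[
p \sim q \quad \Longrightarrow \quad \bar{p} \sim \bar{q}, \text{ and either
$p' \sim q'$ or both $p$ and $q$ are free.}
\]

Suppose that $p \sim q$ with $p < q$, where for a band we take
representatives in $[0, 2 L - 1]$. If $q - p$ is odd, then $p + 1 \sim q -
1$. Repeating this we reach neighbouring ports with the same label, which is
impossible. If $q - p$ is even, then $p - 1 \sim q - 1$ as long as $p - 1$
is a port. For a string we reach $0 \sim q - p$, although $0$ is free and $q
- p$ is not. For a band we find that $h$ has the even period $q - p < 2 L$,
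although $\omega$ is not a proper power.

So the only closed paths are loops. For a suitable order of the summands,
the map induced by $f$ on $X / \rad X$ is therefore block triangular with
diagonal blocks $\chi (f)$, and the second claim follows. As $\End (\mu)$ is
local, every $f$ is invertible or nilpotent. Finally, $X$ is not
contractible, because its differential has image in $\rad X$.
\end{proof}

\section{The Nakayama functor} \label{sect_Nakayama}

Let $\tr : M \to k$ be the sum of the traces of the factors. The trace form
of $M$ is symmetric and nondegenerate, hence
\[
\pi : M \to D A, \qquad \pi (z) (y) := \tr (z y),
\]
is an epimorphism of $A$-bimodules. Its kernel is the orthogonal complement
of $A$, which is spanned by the $E_{b a}$ with $a < b$ and the differences
$E_{a a} - E_{\bar{a} \bar{a}}$. In particular, $\rad A \subseteq \Ker \pi$.
Multiplying by $e_x$ on the right, we get for $a = (x, \varepsilon)$ the
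exact sequence
\begin{equation} \label{eq_trace}
0 \to P_a \xrightarrow{y \mapsto y (E_{a a} - E_{\bar{a} \bar{a}})} M
\otimes_A P_a \xrightarrow{\pi} \nu P_a \to 0.
\end{equation}

Let $\iota : X \to M X$ be the canonical map $y \mapsto 1 \otimes y$,
followed by multiplication with $(-1)^i$ on $B_{2 i - 1}$ and $B_{2 i}$ for
each $i$. For a band this makes sense because $L$ is even.

\begin{proposition} \label{prop_sequence}
There is an exact sequence of complexes
\[
0 \to X \xrightarrow{\iota} M X \xrightarrow{\pi} \nu X \to 0.
\]
\end{proposition}

\begin{proof}
Partners carry equal signs, so $\iota$ is a chain map. Twins carry opposite
signs, so on each summand of $X$ we get, up to sign, the
sequence~\eqref{eq_trace} tensored with $K$.
\end{proof}

For a port $p$ and $g \in \End_k (K)$, let $\eta_{p, g} : X \to M X$ be the
composition of $\iota$, the projection onto $B_p$, and the endomorphism $g$
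of $B_p$. This is a map of graded $A$-modules, but in general not a chain
map.

\begin{proposition} \label{prop_delta}
Assume that the form $\varphi \mapsto \tr (g \varphi)$ on $\End (\mu)$ is
nonzero and vanishes on the noninvertible elements. Then $\delta := \pi
\eta_{p, g} : X \to \nu X$ is an almost vanishing chain map.
\end{proposition}

\begin{proof}
Put $a := h (p)$. The only nonzero component of $\delta$ is $\pm \delta_a
\otimes g$, at the summand with the port $p$, where $\delta_a : P_a \to \nu
P_a$ sends $y$ to $\pi (y E_{a a})$. If $z \in \rad A$, then $z E_{a a}$
and $E_{a a} z$ lie in $\rad A \subseteq \Ker \pi$. Thus $\delta_a$ kills
$\rad P_a$, and its image is killed by right multiplication with $\rad A$.
Hence $\delta d = 0 = d \delta$.

Let $f : X \to X$ be a chain map. Modulo the radical, its diagonal
components are $\Id \otimes \chi (f)$. Since $\Tr \delta_a = \tr E_{a a} =
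1$, we obtain
\[
\Tr (\delta f) = \pm \tr (g \chi (f)).
\]
If $f$ is noninvertible, then so is $\chi (f)$ by Lemma~\ref{lem_end}, and
this number is zero. It is nonzero for $f = \Id \otimes \varphi$ with a
suitable $\varphi \in \End (\mu)$. Now apply Lemma~\ref{lem_Happel}.
\end{proof}

\section{Almost split triangles} \label{sect_triangles}

The band case needs no further preparation.

\begin{maintheorem}[Part I: Band complexes]
Let $\omega$ be a homotopy band and $m \in \bbZ$. Consider an almost split
sequence $0 \to \mu' \to \bigoplus_{i \in [1, n]} \mu_i \to \mu'' \to 0$ of
automorphisms of finite dimensional vector spaces, with all $\mu_i$
indecomposable. Then $\calK^b (\proj A)$ contains the almost split triangle
\[
Y_{m, \omega, \mu'} \to \bigoplus_{i \in [1, n]} Y_{m, \omega, \mu_i} \to
Y_{m, \omega, \mu''} \to Y_{m, \omega, \mu'} [1].
\]
\end{maintheorem}

\begin{proof}
The almost split sequences of finite dimensional modules over $\Lambda := k
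[t, t^{-1}]$ are
\[
0 \to \Lambda / (w^j) \to \Lambda / (w^{j + 1}) \oplus \Lambda / (w^{j - 1})
\to \Lambda / (w^j) \to 0
\]
with $w$ irreducible and $j \geq 1$. So we may assume that $\mu' = \mu'' =
\mu$ acts on $K$, and that the middle term is $\tilde{\mu} = \left(
\begin{smallmatrix} \mu & c \\ 0 & \mu \end{smallmatrix} \right)$ for some
$c \in \End_k (K)$.

Such an extension splits if and only if $c = \mu \psi - \psi \mu$ for some
$\psi$, that is, if and only if $c$ is orthogonal to $\End (\mu)$ under the
trace form of $\End_k (K)$. Its pull-back along $\varphi \in \End (\mu)$ is
given by $c \varphi$. Since our sequence is almost split, the form $\varphi
\mapsto \tr (c \varphi)$ on $\End (\mu)$ is nonzero and vanishes on the
noninvertible elements. The same holds with $g := \mu^{-1} c$ in place of
$c$, as $\tr (g \varphi) = \tr (c \varphi \mu^{-1})$.

Put $X := Y_{m, \omega, \mu}$. Then $Y_{m, \omega, \tilde{\mu}}$ is $X
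\oplus X$ with the differential $\left( \begin{smallmatrix} d & \xi \\ 0 & d
\end{smallmatrix} \right)$, where $\xi$ has the single component $\gamma
\otimes c$ along the first letter. Let $p$ be the high one of the ports $1$
and $2$, and put $\eta := \eta_{p, g}$ and $\delta := \pi \eta$. We have
$\eta d = 0$, because $\iota d = d \iota$ takes values at the low ports. We
also have $d \eta = \iota \xi$, because $\mu g = c$ and partners carry equal
signs. Hence we get a commutative diagram of chain maps with exact rows
\[
\xymatrix{0 \ar[r] & X \ar[r] \ar@{=}[d] & Y_{m, \omega, \tilde{\mu}} \ar[r]
\ar[d]^{(\iota, \eta)} & X \ar[r] \ar[d]^{\delta} & 0 \\
0 \ar[r] & X \ar[r]^-{\iota} & M X \ar[r]^-{\pi} & \nu X \ar[r] & 0.}
\]
There are no free ports, so $M X$ is contractible and the connecting map
$\partial : \nu X \to X [1]$ of the lower row is invertible in $\calD^b
(A)$. The connecting map of the upper row is $\partial \delta$. It is almost
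vanishing by Proposition~\ref{prop_delta}, and $\End (X)$ is local by
Lemma~\ref{lem_end}.
\end{proof}

We turn to the string complexes. For a thread $u$ we define the
\emph{boundary walk} $\beta_u = (c_0, \ldots, c_l)$ as follows: $c_0$ is the
largest element of $u$, $c_i$ is the immediate predecessor of $\bar{c}_{i -
1}$ in its thread, and we stop when $\bar{c}_l$ is the smallest element of
its thread. We denote this last thread by $\hat{u}$ and put $l_u := l$. The
rule $c_{i - 1} \mapsto c_i$ is injective and never produces the largest
element of a thread. So no half-edge is repeated, and the process stops. For
the same reason $\beta_u$ can be retraced from its end, so $u \mapsto
\hat{u}$ is injective.

We recall the operations of~\cite[Section~6]{Bobinski}. For a homotopy
string $\omega = (a_0, \ldots, a_L)$ let $t \omega$ be the vertex at its
left end. One puts $T \omega := T \alpha$ if $\omega$ begins with an arrow
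$\alpha$, $T \omega := S \alpha$ if it begins with $\alpha^{-1}$, and $T
\bone_{x, \varepsilon} := - \varepsilon$. In other words,
\begin{equation} \label{eq_T}
(t \omega, - T \omega) =
\begin{cases}
\bar{a}_0 & \text{if $\omega$ begins with an arrow}, \\
a_0 & \text{otherwise}.
\end{cases}
\end{equation}
An \emph{antipath} is a word $\alpha_1 \cdots \alpha_j$ of arrows, $j \geq
0$, with all $\alpha_i \alpha_{i + 1} \in R$. If there is a longest antipath
$\theta$ with $(t \theta, T \theta) = (x, \varepsilon)$, it is denoted by
$\theta_{x, \varepsilon}$. For example, the tail $(c_j, \ldots, c_l)$ of a
boundary walk spells the word $\theta_{c_j}$.

Let $\sigma$ be the path, possibly trivial, from $a_0$ to the largest
element of its thread. Let $r$ be the length of the longest antipath with
which the word $\omega$ begins, and let $\omega'$ be the rest of this word,
with $\omega' := (a_L)$ if $r = \ell (\omega)$. Put $\theta := \theta_{t
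\sigma, - T \sigma}$ if $\ell (\sigma) > 0$, and $\theta := \theta_{t
\omega', - T \omega'}$ otherwise. The next proof shows that $\theta$ exists.
Juxtaposition denotes concatenation of words, and ${}^{[1]} (a_0, \ldots,
a_L) := (a_1, \ldots, a_L)$ deletes the first letter. If $\ell (\sigma) >
0$, then
\[
{}_+ \omega := \theta^{-1} \sigma \omega \qquad \text{and} \qquad m'
(\omega) := \ell (\theta) - 1.
\]
If $\ell (\sigma) = 0$, then $m' (\omega) := \ell (\theta) + r - 1$ and
\[
{}_+ \omega :=
\begin{cases}
\theta^{-1} \omega' & \text{if $\ell (\theta) > 0$ and $\ell (\omega') >
0$}, \\
({}^{[1]} \theta)^{-1} & \text{if $\ell (\theta) > 0$ and $\ell (\omega') =
0$}, \\
{}^{[1]} \omega' & \text{if $\ell (\theta) = 0$ and $\omega'$ begins with an
inverse arrow}, \\
\omega' & \text{if $\ell (\theta) = 0$ and $\omega'$ begins with an arrow},
\\
\varnothing & \text{if $\ell (\theta) = 0$ and $\ell (\omega') = 0$}.
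\end{cases}
\]
Further, $\omega_+ := ({}_+ (\omega^{-1}))^{-1}$ and
\[
({}_+ \omega_+, \, m'' (\omega)) :=
\begin{cases}
(({}_+ \omega)_+, \, m' (\omega)) & \text{if ${}_+ \omega \neq
\varnothing$}, \\
({}_+ (\omega_+), \, m' (\omega_+)) & \text{if $\omega_+ \neq
\varnothing$}.
\end{cases}
\]
As observed in~\cite{JM}, these cases only record cancellation in a product
of walks.

\begin{lemma} \label{lem_dictionary}
If $\omega$ is a nonempty walk from $u$ to $v$, then
\[
{}_+ \omega = \beta_u^{-1} * \omega, \qquad \omega_+ = \omega * \beta_v,
\qquad {}_+ \omega_+ = \beta_u^{-1} * \omega * \beta_v \neq \varnothing,
\]
and $m' (\omega) = m'' (\omega) = l_u - 1$.
\end{lemma}

\begin{proof}
Write $\beta_u = (c_0, \ldots, c_l)$. We begin with ${}_+ \omega$ and $m'
(\omega)$. If $\ell (\sigma) > 0$, then $a_0 \neq c_0 = (t \sigma, - T
\sigma)$. So $\ell (\theta) = l$, nothing cancels in $\beta_u^{-1} *
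\omega$, and this product spells $\theta^{-1} \sigma \omega$.

If $\ell (\sigma) = 0$, then $a_0 = c_0$, and the first $r$ arrows of
$\omega$ are those of $\beta_u$. If $\omega'$ begins with an arrow, then
$a_r < c_r$ and
\begin{gather*}
\omega = (c_0, \ldots, c_{r - 1}, a_r, \ldots, a_L), \qquad \omega' =
(\bar{c}_r, a_r, \ldots, a_L), \\
\beta_u^{-1} * \omega = (\bar{c}_l, \ldots, \bar{c}_r, a_r, \ldots, a_L).
\end{gather*}
Otherwise $c_{r + 1} < \bar{c}_r < a_{r + 1}$, as far as these terms exist,
and
\begin{gather*}
\omega = (c_0, \ldots, c_r, a_{r + 1}, \ldots, a_L), \qquad \omega' = (c_r,
a_{r + 1}, \ldots, a_L), \\
\beta_u^{-1} * \omega = (\bar{c}_l, \ldots, \bar{c}_{r + 1}, a_{r + 1},
\ldots, a_L).
\end{gather*}
In both cases $\theta = \theta_{c_r}$ by~\eqref{eq_T}, so $\ell (\theta) = l
- r$ and $m' (\omega) = l - 1$. The first product spells $\theta^{-1}
\omega'$, which is $\omega'$ if $l = r$. The second one is $\theta^{-1}
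\omega'$ if $l, L > r$, $({}^{[1]} \theta)^{-1}$ if $l > r = L$, ${}^{[1]}
\omega'$ if $L > r = l$, and $\varnothing$ if $l = r = L$. This agrees with
the definition of ${}_+ \omega$.

The formula for $\omega_+$ follows by inversion. If ${}_+ \omega$ and
$\omega_+$ were both empty, then each letter of $\omega = \beta_u =
\beta_v^{-1}$ would be both an arrow and an inverse arrow. We would get
$\omega = (a)$ with $\{ a \}$ and $\{ \bar{a} \}$ threads, that is, an
isolated vertex. So ${}_+ \omega_+$ and $m'' (\omega)$ are defined. Their
formulas follow from associativity and from the fact that $\omega_+$ starts
at $u$. Finally, if $\beta_u^{-1} * \omega * \beta_v$ were empty, then
$\hat{u} = \hat{v}$, so $u = v$ and $\omega$ would be empty.
\end{proof}

It remains to resolve the modules at the free ports, which we do one
half-edge at a time. Enlarge each thread $u = \{ b_1 < \cdots < b_j \}$ by
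$j + 1$ \emph{cuts}:
\[
\bot = b_1^- < b_1 < b_1^+ = b_2^- < b_2 < \cdots < b_j < b_j^+ = \top.
\]
For a cut $\lambda$ let $N_\lambda$ be the $A$-submodule of $V_u$ spanned by
the $b > \lambda$. Thus $N_\bot = V_u$ and $N_\top = 0$. For a half-edge $a$
put $N_a := P_a$. We have $A$-linear maps
\[
N_{a^+} \to N_a, \quad b \mapsto E_{b a}, \qquad \text{and} \qquad N_a \to
N_{a^-}, \quad y \mapsto y \cdot a.
\]
Their compositions along an enlarged thread are called \emph{descending
maps}. Between half-edges these are the maps $\gamma$. The basis of $P_a$
consisting of $E_{a a} + E_{\bar{a} \bar{a}}$, the $E_{b a}$ with $b > a$,
and the $E_{b \bar{a}}$ with $b > \bar{a}$ shows that the sequence
\begin{equation} \label{eq_edge}
0 \to N_{a^+} \to N_a = N_{\bar{a}} \to N_{\bar{a}^-} \to 0
\end{equation}
is exact.

Let $\omega = (a_0, \ldots, a_L)$ be a walk from $u$ to $v$, and let
$\lambda$ and $\rho$ be cuts of $u$ and $v$, respectively. We denote by $Z_n
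(\lambda, \omega, \rho)$ the complex
\[
N_\lambda \link N_{a_0} = N_{\bar{a}_0} \link \cdots \link N_{a_L} =
N_{\bar{a}_L} \link N_\rho,
\]
where the lines are descending maps and $N_\lambda$ has degree $n$. The
differential squares to zero by~\eqref{eq_edge}. For the empty walk we take
$N_\lambda \link N_\rho$ if $\lambda \neq \rho$, and the zero complex if
$\lambda = \rho$. For every walk $\omega$, empty or not,
\[
X_{m, \omega} = Z_{m - 1} (\top, \omega, \top).
\]

\begin{lemma} \label{lem_slide}
Whenever the left hand sides are defined, we have in $\calD^b (A)$
\begin{align*}
Z_n (\bar{a}^-, \omega, \rho) & \simeq Z_{n - 1} (a^+, (a) * \omega, \rho),
\\
Z_n (\lambda, \omega, \bar{a}^-) & \simeq Z_n (\lambda, \omega * (\bar{a}),
a^+).
\end{align*}
\end{lemma}

\begin{proof}
We prove the first formula. The argument keeps $N_\rho$ in its degree, so
its mirror image gives the second one. If one side is zero by our convention
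for the empty walk, then the other is the acyclic complex~\eqref{eq_edge}.
We exclude this case.

Suppose that $\omega$ does not begin with $\bar{a}$. Let $b$ be its first
term, or $b := \rho$ if it is empty. Then $b$ differs from $\bar{a}$ and
$\bar{a}^-$, hence lies on the same side of both. So the descending map
$N_{\bar{a}} \to N_{\bar{a}^-}$, together with the identities from $N_b$
onwards, defines a surjective chain map
\[
(N_{a^+} \to N_{\bar{a}} \link N_b \cdots) \longrightarrow (N_{\bar{a}^-}
\link N_b \cdots)
\]
from the right hand side to the left hand side. Its kernel is acyclic
by~\eqref{eq_edge}.

Suppose that $\omega$ begins with $\bar{a}$. Let $b$ be its second term, or
$b := \rho$ if there is none. Then $b$ differs from $a$ and $a^+$, hence
lies on the same side of both. So $N_{a^+} \to N_a$, together with the
identities, defines an injective chain map
\[
(N_{a^+} \link N_b \cdots) \longrightarrow (N_{\bar{a}^-} \leftarrow N_a
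\link N_b \cdots)
\]
from the right hand side to the left hand side. Its cokernel is acyclic
by~\eqref{eq_edge}.
\end{proof}

For a boundary walk $(c_0, \ldots, c_l)$ we have $\bar{c}_l^{\,-} = \bot$,
$c_i^+ = \bar{c}_{i - 1}^{\,-}$, and $c_0^+ = \top$. Applying the lemma with
$a = c_l, \ldots, c_0$ in turn, we get
\begin{equation} \label{eq_slide}
\begin{aligned}
Z_n (\bot, \zeta, \rho) & \simeq Z_{n - l_u - 1} (\top, \beta_u * \zeta,
\rho) && \text{if $\zeta$ starts at $\hat{u}$}, \\
Z_n (\lambda, \zeta, \bot) & \simeq Z_n (\lambda, \zeta * \beta_v^{-1},
\top) && \text{if $\zeta$ ends at $\hat{v}$}.
\end{aligned}
\end{equation}

\begin{maintheorem}[Part II: String complexes]
For each homotopy string $\omega$ and each $m \in \bbZ$, the category
$\calK^b (\proj A)$ contains an almost split triangle
\[
X_{m, \omega} \to X_{m + m' (\omega), {}_+ \omega} \oplus X_{m, \omega_+}
\to X_{m + m'' (\omega), {}_+ \omega_+} \to X_{m - 1, \omega}.
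\]
\end{maintheorem}

\begin{proof}
Let $\omega$ go from $u$ to $v$. Using Lemma~\ref{lem_dictionary}, put
\[
\zeta := {}_+ \omega_+ = \beta_u^{-1} * \omega * \beta_v, \qquad n := m +
l_u - 1, \qquad X := X_{n, \zeta},
\]
so that $n = m + m' (\omega) = m + m'' (\omega)$. By~\eqref{eq_MX} we have
$M X = B' \oplus B'' \oplus C$, where $B'$ and $B''$ are the stalk complexes
at the first and the last port, and $C$ is contractible. Let $\iota' : X \to
B'$ and $\iota'' : X \to B''$ be the components of $\iota$. Then $\eta :=
\eta_{0, \Id}$ is the chain map $\iota'$ followed by the inclusion of $B'$.
Put $\delta := \pi \eta$. By Lemma~\ref{lem_end} and
Proposition~\ref{prop_delta}, the triangle
\[
\nu X [-1] \to \Cone (\delta) [-1] \to X \xrightarrow{\delta} \nu X
\]
is almost split. We identify its terms.

By Proposition~\ref{prop_sequence}, $\nu X$ is isomorphic to $\Cone
(\iota)$, hence to the cone of $X \to B' \oplus B''$. Next, consider the
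commutative square
\[
\xymatrix{X \oplus X \ar[r]^-{(\iota, \eta)} \ar[d]_{(0, \Id)} & M X
\ar[d]^{\pi} \\ X \ar[r]^-{\delta} & \nu X.}
\]
The vertical maps are surjective, and the upper map restricts to an
isomorphism between their kernels. Thus
\[
\Cone (\delta) \simeq \Cone (\iota, \eta) \simeq \Cone (\iota - \eta, \eta)
\simeq \Cone (\iota'') \oplus \Cone (\iota'),
\]
where in the last step we factor out $C$.

Up to sign, $\iota'$ and $\iota''$ are the descending maps from the two ends
of $X$ to the modules $N_\bot$. The signs can be absorbed into $B'$ and
$B''$, so~\eqref{eq_slide} gives
\begin{align*}
\Cone (\iota'') [-1] & \simeq Z_{n - 1} (\top, \zeta, \bot) \simeq Z_{n - 1}
(\top, {}_+ \omega, \top) = X_{n, {}_+ \omega}, \\
\Cone (\iota') [-1] & \simeq Z_{n + 1} (\bot, \zeta, \top) \simeq Z_{m - 1}
(\top, \omega_+, \top) = X_{m, \omega_+}, \\
\nu X [-1] & \simeq Z_{n + 1} (\bot, \zeta, \bot) \simeq Z_{m - 1} (\top,
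\omega, \top) = X_{m, \omega}.
\end{align*}
Since $X_{m, \omega} [1] \simeq X_{m - 1, \omega}$, this is the required
triangle.
\end{proof}

The triangles with an indecomposable middle term can now be read off from
Lemmas~\ref{lem_end} and~\ref{lem_dictionary} (compare~\cite{AAG} and the
final corollary of~\cite{Bobinski}).

\begin{corollary}
The almost split triangle starting at $X_{m, \omega}$ has an indecomposable
middle term if and only if $\omega = \beta_u^{\varepsilon}$ for a thread $u$
and $\varepsilon \in \{ \pm 1 \}$. In this case ${}_+ \omega_+ =
\beta_{\hat{u}}^{\varepsilon}$.
\end{corollary}

\end{document}
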